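\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Heights of Models with no End Elementary Extensions:
a Short Proof under $GCH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Villaveces showed that, consistently with GCH and a measurable cardinal,
every inaccessible cardinal which is not weakly compact is the height of
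a transitive model of ZFC with no well-founded end elementary extension.
His proof uses two class forcings and a proper class of weakly compact
cardinals. We obtain the theorem from one Easton product, with no appeal
to stationary reflection. Only the measurable cardinal is needed, and the
models we produce have no end elementary extensions at all.
\end{abstract}

\section{Introduction.}

An {\bf end elementary extension} (`eee') of a transitive model $M$ of ZFC
is a proper elementary extension $(N,F)$ of $(M,\in)$ in which no set of
$M$ acquires new members. We write $\E_M$ for the collection of these
extensions, $\E^{wf}_M$ for the well-founded ones, and $o(M)$ for the
height of $M$.

Sometimes the height alone guarantees that $\E_M\neq 0$. This happens when
$o(M)$ has cofinality $\omega$ (Keisler and Morley [KeMo 68]) and when it
is weakly compact (by Keisler and Silver [KeSi 70]). Villaveces calls an
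inaccessible $\kappa$ {\bf non-end-determining}, $NED(\kappa)$, if
$\E^{wf}_M=0$ for some transitive $M\models ZFC$ of height $\kappa$. His
main result is the following.

\begin{theorem}\label{vill} (Villaveces [Vi 96])
If ZFC is consistent with a measurable cardinal together with a proper
class of weakly compact cardinals, then so is `ZFC + GCH + there is a
measurable cardinal + $NED(\kappa)$ for every inaccessible $\kappa$ which
is not weakly compact'.
\end{theorem}

\noindent
We prove two statements which together strengthen it.

\medskip\noindent
{\bf Theorem \ref{main}:} Every model of ZFC + GCH has a class forcing
extension, preserving ZFC, GCH and all measurable cardinals, in which
every inaccessible $\kappa$ that is not weakly compact is the height of a
transitive $M\models ZFC$ with $\E_M=0$.

\medskip\noindent
{\bf Corollary \ref{equi}:} The theory in the conclusion of Theorem
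\ref{vill} is equiconsistent with `ZFC + there is a measurable cardinal'.

\medskip
Villaveces first proves his theorem without GCH. He adds many Cohen sets
and then keeps only some of them, so that the continuum function of the
resulting inner model codes an obstruction to eees, in the manner of
McAloon [Mc 71]. To obtain GCH he changes the code. He collapses a proper
class of weakly compact cardinals, proves stationary reflection in the
extension from a theorem of Baumgartner, and then adds nonreflecting
stationary sets by a backward Easton iteration.

Our observation is that the code need not be changed, because {\bf GCH is
required of the universe and not of $M$}. Next to each Cohen forcing we
put a collapse which undoes its effect on the continuum function. The
whole product preserves GCH. The inner models leave out the collapses, and
in them the code can still be read. Both stages of the second construction
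in [Vi 96] are thus replaced by a count of names (Lemma \ref{gch}). We
also use a tree as the obstruction at every height, which takes care of
ill-founded eees.

The remaining plan is that of Villaveces's proof without GCH: preserve
weak compactness, find an obstruction in the ground model according to
whether $\kappa$ is Mahlo, and code it by a subproduct. We prove each of
these steps for our forcing, and use no lemma of [Vi 96]. The closest
later work we know is by Leshem [Le 01]. Assuming $0^\sharp$, he codes a
Suslin tree by a subproduct of collapses, and decodes it by comparison
with $L$. This gives an inner model which {\it believes\/} that its
$\R(\kappa)$ has no eees, whereas we must exclude eees from the whole
universe.

\medskip
Our notation is that of [Vi 96]; in particular $\R(\kappa)$ is the
collection of sets of rank less than $\kappa$. A $\kappa$-tree has height
$\kappa$ and levels $T_\alpha$ of size less than $\kappa$. An inaccessible
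$\kappa$ is weakly compact iff every $\kappa$-tree has a cofinal branch.
G\"odel's pairing function is denoted by $\pi$. It is absolute, and every
infinite cardinal is closed under it.

\section{Trees and the Height Problem.}

The obstruction we use is a classical one. It appears in both [Vi 96] and
[Le 01].

\begin{lemma}\label{obstr}
Let $\kappa$ be inaccessible, $T=(\kappa,<_T)$ a $\kappa$-tree, and $M$ a
transitive model of ZFC of height $\kappa$ in which $<_T$ is definable. If
$\E_M\neq0$, then $T$ has a cofinal branch.
\end{lemma}

\pf The predecessors of a node form a bounded subset of $\kappa$, and so
does each level. By Separation, $M$ therefore computes the heights of
nodes correctly and contains each $T_\alpha$.

Let $N\in\E_M$. An element of $N$ whose rank in $N$ is some
$\alpha<\kappa$ is, in $N$, a member of $\R(\alpha+1)^M$, and so lies in
$M$. Hence $N$ has a new ordinal $c$, and $c$ is above all the old ones.
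By elementarity, the tree defined in $N$ has a node of height $c$. For
$\alpha<\kappa$, let $t_\alpha$ be its predecessor of height $\alpha$. The
$\alpha$th level in $N$ is the set $T_\alpha$, which has no new members,
so $t_\alpha\in T_\alpha$. The $t_\alpha$ are pairwise comparable in $N$,
hence in $T$. \done

\section{The old coding: restoring GCH by collapses.}

\begin{theorem}\label{main}
Let $V\models ZFC+GCH$. There is a class forcing extension
$V[G]\models ZFC+GCH$ in which all measurable cardinals of $V$ remain
measurable, and every inaccessible $\kappa$ that is not weakly compact is
the height of a transitive $M\models ZFC$ with $\E_M=0$.
\end{theorem}

\noindent
The proof relies on four textbook facts.

\begin{description}
\item[F1.] (Easton's Lemma; [Ea 70], [Je 03, Ch.~15]) Let $\tau$ be
regular, $|\PP|\le\tau$, and $\QQ$ $(<\tau^+)$-closed. Then every
$\tau$-sequence of ordinals in an extension by $\PP\times\QQ$ lies in the
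extension by $\PP$. A class product of set forcings which factors in this
way for arbitrarily large $\tau$ has the same property and preserves ZFC
(see also [Re 06, A.15]).

\item[F2.] (Easton's Theorem; same sources) Assume GCH, and let $D$ be a
set of regular cardinals. The Easton product of the Cohen forcings
$\Add(\delta,\delta^{++})$, $\delta\in D$, preserves cardinals. In the
extension, a regular $\delta$ satisfies $2^\delta>\delta^+$ iff
$\delta\in D$.

\item[F3.] ([Ha 91], [Cu 10, \S16]) Call $X$ a {\it $\kappa$-model\/} if
it is a transitive model of ZFC without Power Set, has size $\kappa$,
contains $\kappa$, and is closed under sequences of length $<\kappa$. If
$\kappa$ is weakly compact, every $\kappa$-model has an elementary
embedding with critical point $\kappa$ into a $\kappa$-model.

\item[F4.] (Silver; see [Cu 10, \S9]) Let $j:X\to Y$ be an elementary
embedding of transitive models, $g$ generic for $\PP$ over $X$, and $h$
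generic for $j(\PP)$ over $Y$. If $j[g]\subset h$, then $j$ extends to an
elementary embedding $X[g]\to Y[h]$, given by
$\dot x^g\mapsto j(\dot x)^h$.
\end{description}

\subsection{The Product.}

Assume GCH in $V$. Alephs, successors and posets are computed in $V$
unless we say otherwise. For each ordinal $\xi$, let
$$\delta_\xi=\aleph_{\omega\cdot\xi+2},\qquad
\QQ_\xi=\Add(\delta_\xi,\delta_\xi^{++})\times
\Coll(\delta_\xi,\delta_\xi^{++}).$$
The second factor adds a map from $\delta_\xi$ onto $\delta_\xi^{++}$ by
conditions of size $<\delta_\xi$. So $\QQ_\xi$ is $(<\delta_\xi)$-closed
and has size $\delta_\xi^{++}$.

Let $\PP$ be the Easton product of the $\QQ_\xi$. A condition is a
function $p$ on a set of ordinals, with $p(\xi)\in\QQ_\xi$, such that
$\dom(p)\cap\kappa$ is bounded in $\kappa$ for every inaccessible
$\kappa$. The order is coordinatewise. Let $G$ be $\PP$-generic over $V$,
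and put $\PP_\xi=\{p:\dom(p)\subset\xi\}$ and $G_\xi=G\cap\PP_\xi$. By GCH,

\begin{description}
\item[ (a) ] $|\PP_\xi|\le 2^{\aleph_{\omega\cdot\xi}}
=\aleph_{\omega\cdot\xi+1}<\delta_\xi$ for every $\xi$;
\item[ (b) ] $|\PP_{\xi+1}|=\delta_\xi^{++}$;
\item[ (c) ] $\PP_\kappa\subset\R(\kappa)$ when $\kappa$ is inaccessible.
\end{description}

\noindent
The part of $\PP$ on the coordinates $\ge\xi$ is $(<\delta_\xi)$-closed.
So F1 shows that $V[G]\models ZFC$ and that
$$\mbox{every sequence of ordinals in $V[G]$ of length $<\delta_\xi$ lies
in $V[G_\xi]$.}\eqno(*)$$
Let $\kappa$ be inaccessible in $V$. By $(*)$, all subsets of $\kappa$ in
$V[G]$ lie in $V[G_\kappa]$. For $\beta<\kappa$, all functions from
$\beta$ to $\kappa$ lie in $V[G_\beta]$, an extension by a forcing of size
$<\kappa$. Thus $\kappa$ remains inaccessible in $V[G]$.

\subsection{What the product preserves.}

\begin{lemma}\label{gch}
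GCH holds in $V[G]$.
\end{lemma}

\pf Let $\nu$ be an infinite cardinal of $V[G]$, let $\rho$ be its
cofinality there, and let $\xi$ be least with $\rho<\delta_\xi$.

We first check that $|\PP_\xi|\le\rho$ in $V[G]$. If $\xi=\eta+1$, this
follows from (b), since $\delta_\eta^{++}$ is collapsed to
$\delta_\eta\le\rho$. The case $\xi=0$ is trivial. If $\xi$ is a limit,
then either $\rho=\aleph_{\omega\cdot\xi+1}$ and (a) applies, or
$\rho=\aleph_{\omega\cdot\xi}$. In the latter case $\rho$ is a regular
limit cardinal of $V$, so $\rho=\xi$ is inaccessible and (c) applies.

By $(*)$, every $f:\rho\to\nu$ in $V[G]$ has a $\PP_\xi$-name $\dot f$. It
is determined by $G_\xi$ and the ground model set
$$\{(p,\alpha,\beta):p\Vdash\dot f(\alpha)=\beta\}\subset
\PP_\xi\times\rho\times\nu.$$
The $V$-cardinality $\tau$ of $\PP_\xi\times\rho\times\nu$ is less than
$(\nu^+)^{V[G]}$, so there are at most $(\tau^+)^V\le(\nu^+)^{V[G]}$ such
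sets. Hence $V[G]$ satisfies $\nu^{\cof(\nu)}=\nu^+$ for all infinite
$\nu$. This is GCH at regular cardinals. It follows that each singular
$\nu$ is a strong limit, and so $2^\nu=\nu^{\cof(\nu)}=\nu^+$ as well.
\done

The next proof is the usual construction of a generic by counting dense
sets, which [Vi 96] applies to measurability. It handles weak compactness
at the same time.

\begin{lemma}\label{lift}
If $\kappa$ is measurable, or weakly compact, in $V$, then it remains so
in $V[G]$.
\end{lemma}

\pf We choose in $V$ an embedding $j:X\to Y$ with critical point $\kappa$,
and a cardinal $\theta$.

\begin{description}
\item[ (i) ] If $\kappa$ is measurable, let $j:V\to Y$ be the ultrapower
by a measure on $\kappa$, and let $\theta=\kappa^+$. The subsets of
$j(\PP_\kappa)$ in $Y$ are represented by functions from $\kappa$ to
${\cal P}(\PP_\kappa)$, of which there are $\kappa^+$.

\item[ (ii) ] If $\kappa$ is weakly compact, let $T=(\kappa,<_T)$ be any
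$\kappa$-tree in $V[G]$. By $(*)$ and (c), it has a $\PP_\kappa$-name
$\dot T\in H(\kappa^+)$. Take a $\kappa$-model $X\prec H(\kappa^+)$
containing $\R(\kappa)$, $\PP_\kappa$ and $\dot T$. Let $j:X\to Y$ be given
by F3, and let $\theta=\kappa$.
\end{description}

\noindent
In both cases $Y$ is closed under sequences of length $<\theta$, and
contains at most $\theta$ subsets of $j(\PP_\kappa)$. Also, $j$ is the
identity on $\R(\kappa)$, and $Y$ computes $\PP_\kappa$ correctly. By
elementarity, $j(\PP_\kappa)$ factors in $Y$ as $\PP_\kappa\times\TT$,
where the tail $\TT$ is $(<\kappa^+)$-closed in $Y$. So $\TT$ is
$(<\theta)$-closed in $V$. Meeting the dense sets one at a time, we build
in $V$ a filter $K\subset\TT$ generic over $Y$.

If $D\in Y$ is dense in $\PP_\kappa\times\TT$, then
$\{p:\exists s\in K\ (p,s)\in D\}$ belongs to $V$ and is dense in
$\PP_\kappa$, so it meets $G_\kappa$. Thus $G_\kappa\times K$ is generic
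over $Y$. By (c), $j$ fixes every condition in $G_\kappa$. So by F4, $j$
extends in $V[G_\kappa]$ to
$$j:X[G_\kappa]\to Y[G_\kappa\times K].$$

In case (i), $\{Z\subset\kappa:\kappa\in j(Z)\}$ is a measure in
$V[G_\kappa]$, and by $(*)$ it is still one in $V[G]$. In case (ii), each
$T_\alpha$ is bounded in $\kappa$ and so is fixed by $j$. Hence $T$
consists of the first $\kappa$ levels of $j(T)$, and any node of $j(T)$ of
height $\kappa$ gives a cofinal branch of $T$. \done

\begin{lemma}\label{tree}
If $\kappa$ is inaccessible and not weakly compact in $V$, then some
$\kappa$-tree of $V$ has no cofinal branch in $V[G]$.
\end{lemma}

\pf We work in $V$.

\medskip\noindent
{\bf (i) $\kappa$ is Mahlo.} Let $T$ be a $\kappa$-tree with no cofinal
branch. If $T$ has one in $V[G]$, then by $(*)$ some $p\in\PP_\kappa$
forces that $\dot b$ is such a branch. For each inaccessible
$\alpha<\kappa$, choose $p_\alpha\le p$ in $\PP_\kappa$ and
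$t_\alpha\in T_\alpha$ with $p_\alpha\Vdash t_\alpha\in\dot b$. Since
$p_\alpha\res\alpha\in\R(\alpha)$, Fodor's Lemma gives a stationary set
$S$ on which $p_\alpha\res\alpha$ is constant. Intersecting $S$ with a
club, we may assume that $\dom(p_\alpha)\subset\beta$ whenever
$\alpha<\beta$ are in $S$. Then $p_\alpha\cup p_\beta$ is a condition
extending both, so $t_\alpha<_Tt_\beta$. The $t_\alpha$, $\alpha\in S$,
therefore generate a cofinal branch in $V$, a contradiction.

\medskip\noindent
{\bf (ii) $\kappa$ is not Mahlo.} Here we use a classical special
Aronszajn tree (compare [To 87]). Fix a club $C\subset\kappa$ of singular
cardinals. Let $T$ consist of the one-to-one regressive functions on
proper initial segments of $C$, ordered by inclusion. The levels of $T$
have size $<\kappa$. Since $\kappa$ is regular in $V[G]$, Fodor's Lemma
forbids such a function on all of $C$ there. So it is enough to show that
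$T$ has height $\kappa$.

We define $f_\alpha\in T$ with domain $C\cap(\alpha+1)$ by induction on
$\alpha\in C$. For $\alpha=\min C$, let $f_\alpha(\alpha)=0$. If $\alpha$
is the successor of $\beta$ in $C$, let
$f_\alpha=f_\beta\cup\{(\alpha,\beta)\}$. Otherwise, as $\alpha$ is
singular, there is an increasing sequence
$\langle\alpha_i:i<\mu\rangle$ in $C\cap\alpha$, cofinal in $\alpha$, with
$\mu<\alpha_0$. Let $f_\alpha(\alpha)=\pi(0,0)=0$, and for
$\gamma\in C\cap\alpha$ let
$$f_\alpha(\gamma)=\pi(i+1,f_{\alpha_i}(\gamma)),\quad
\mbox{where $i$ is least with }\gamma\le\alpha_i.$$
This function is one-to-one. It is regressive because $\gamma$ is an
infinite cardinal and either $i=0$ or $i<\mu<\gamma$. \done

\subsection{The Coding.}

\noindent
{\bf Proof of Theorem \ref{main}:} GCH and the measurable cardinals are
preserved by Lemmas \ref{gch} and \ref{lift}. Let $\kappa$ be inaccessible
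and not weakly compact in $V[G]$. Then $\kappa$ is inaccessible in $V$,
and by Lemma \ref{lift} it is not weakly compact there. Let $T\in V$ be
given by Lemma \ref{tree}. We may assume that its underlying set is
$\kappa$. Put
$$A=\{\pi(\alpha,\beta):\alpha<_T\beta\}\subset\kappa.$$
Let $H$ be the part of $G$ on the {\it Cohen\/} factors with index in $A$;
all the collapses are left out. Since $A\in V$, $H$ is generic over $V$
for the Easton product of the $\Add(\delta_\xi,\delta_\xi^{++})$,
$\xi\in A$. Let
$$M=\R(\kappa)^{V[H]}.$$
As $\kappa$ is inaccessible in $V[H]\subset V[G]$, $M$ is a transitive
model of ZFC of height $\kappa$. By F2, $V[H]$ has the same alephs as $V$,
and for every $\xi<\kappa$,
$$\xi\in A\iff M\models
2^{\aleph_{\omega\cdot\xi+2}}>\aleph_{\omega\cdot\xi+3}.$$
So $<_T$ is definable in $M$. But $T$ has no cofinal branch in $V[G]$.
Lemma \ref{obstr}, applied in $V[G]$, gives $\E_M=0$.
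\hfill$\Box_{\ref{main}}$

\section{The Consistency Strength.}

\begin{corollary}\label{equi}
The theory `ZFC + GCH + there is a measurable cardinal + $NED(\kappa)$ for
every inaccessible $\kappa$ which is not weakly compact' is equiconsistent
with `ZFC + there is a measurable cardinal'. This remains true if
$NED(\kappa)$ is strengthened to require $\E_M=0$.
\end{corollary}

\pf The first theory contains the second. Conversely, let $U$ be a normal
measure on $\lambda$. By Silver [Si 71], $L[U]$ satisfies ZFC + GCH +
`$\lambda$ is measurable'. Apply Theorem \ref{main} over $L[U]$. \done

\noindent
In particular, Theorem \ref{vill} holds without its hypothesis on weakly
compact cardinals.

\medskip\noindent
{\bf Remarks: 1)} By Lemmas \ref{lift} and \ref{tree}, $V$ and $V[G]$ have
the same weakly compact cardinals, as well as the same inaccessibles. If
we do start with a proper class of weakly compact cardinals, we keep them
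all.

\medskip\noindent
{\bf 2)} Set forcing is enough for Corollary \ref{equi}. Cut $L[U]$ off at
the first inaccessible above $\lambda$, if there is one. Only the heights
below $\lambda$ then need attention, and the same proofs apply to
$\PP_\lambda$ in place of $\PP$.

\bigskip\noindent
{\bf References.}
\begin{description}
\item[(Cu 10)] {\sc Cummings, J.} {\it Iterated forcing and elementary
embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.
\item[(Ea 70)] {\sc Easton, W.} {\it Powers of regular cardinals}, Ann.
Math. Logic 1 (1970), 139--178.
\item[(Ha 91)] {\sc Hauser, K.} {\it Indescribable cardinals and
elementary embeddings}, J. Symb. Logic 56 (1991), 439--457.
\item[(Je 03)] {\sc Jech, T.} {\it Set Theory}, third millennium edition,
Springer, 2003.
\item[(KeMo 68)] {\sc Keisler, H.J., Morley, M.} {\it Elementary
extensions of models of set theory}, Israel J. Math. 6 (1968), 49--65.
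\item[(KeSi 70)] {\sc Keisler, H.J., Silver, J.} {\it End extensions of
models of set theory}, Proc. Symp. Pure Math. 13, Part I, 177--187.
\item[(Le 01)] {\sc Leshem, A.} {\it $0^\sharp$ and elementary end
extensions of $V_\kappa$}, Proc. Amer. Math. Soc. 129 (2001), 2445--2450.
\item[(Mc 71)] {\sc McAloon, K.} {\it Consistency results about ordinal
definability}, Ann. Math. Logic 2 (1971), 449--467.
\item[(Re 06)] {\sc Reitz, J.} {\it The Ground Axiom}, Ph.D. thesis, 2006,
arXiv:math/0609064.
\item[(Si 71)] {\sc Silver, J.} {\it The consistency of the GCH with the
existence of a measurable cardinal}, Proc. Symp. Pure Math. 13, Part I,
391--395.
\item[(To 87)] {\sc Todor\v cevi\'c, S.} {\it Partitioning pairs of
countable ordinals}, Acta Math. 159 (1987), 261--294.
\item[(Vi 96)] {\sc Villaveces, A.} {\it Heights of models of ZFC and the
existence of end elementary extensions}, 1996, arXiv:math/9611208.
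\end{description}

\end{document}
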